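\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\K}{{\cal K}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill\rule{3mm}{3mm}\bigskip}

\begin{document}
\title{A short proof of the moment criterion for strong $p$-completeness of
stochastic differential equations on noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Summary.}
We give a short proof of X.-M.~Li's theorem that moment bounds on the
derivative flow make a SDE on a complete Riemannian manifold strongly
$p$-complete. One argument covers every $p$, including the first moment
condition for $p=1$, and Kolmogorov's criterion is not used. The passage from
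strong $(n-1)$-completeness to strong completeness is reduced to the implicit
function theorem.

\medskip
\noindent{\bf Running Title:} The Diameter of a Stopped Flow.

\section{Introduction}

Throughout, $X^1,\dots,X^m$ and $A$ are $C^2$ vector fields on a connected
smooth manifold $M$ of dimension $n$, and $B_t$ is a Brownian motion in $R^m$
for a filtration satisfying the usual conditions. We study the Stratonovich
stochastic differential equation (SDE)
\begin{equation}\label{sde}
dx_t=\sum_{i=1}^m X^i(x_t)\circ dB^i_t+A(x_t)\,dt .
\end{equation}
We write $F_t(x)$ for its maximal solution with initial point $x$, $\xi(x)$ for
the lifetime, and $T_xF_t$ for the derivative in $x$. The equation is
{\it complete at} $x$ if $\xi(x)=\infty$ a.s. It is {\it strongly complete} if
the solution has a version which is continuous on $[0,\infty)\times M$. Strong
$p$-completeness asks for such a version only over each $p$-dimensional simplex
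of initial points.

Strong completeness holds for globally Lipschitz coefficients on $R^n$, by
Blagove\v{s}\v{c}enskii and Freidlin \cite{BF}, and on compact manifolds; see
Kunita \cite{Ku81} and Carverhill and Elworthy \cite{CE}. Elworthy \cite{El78}
showed that it does not follow from completeness at every point. It can fail
even for bounded smooth coefficients on $R^2$ (Li and Scheutzow \cite{LS}). For
recent criteria and counterexamples see Li and Ying \cite{LY} and Chemnitz,
Engel and Scheutzow \cite{CES}.

The general criterion on manifolds is due to Li \cite{Li}, and her proof has
three stages. Curves are treated first, through their length at exit times. For
$p>1$ this result is used to bound moments of the distance between two
trajectories, and Kolmogorov's criterion in a space of paths then produces a
continuous modification. Finally the ambient isotopy theorem leads from $p=n-1$
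to $p=n$. The later proofs of related Euclidean criteria by Scheutzow and
Schulze \cite{SS} and by Hudde, Hutzenthaler and Mazzonetto \cite{HHM} also go
through two-point estimates and Kolmogorov's criterion.

Here we construct no modification. We stop the image of a simplex when it
leaves a large set, and look at its diameter at that one time. The derivative
bounds this diameter by an inequality of calculus, whereas explosion would force
it to infinity.

\bigskip
\noindent{\bf Main Results:}

\medskip
\noindent{\bf Theorem \ref{th:n-1}} (\cite[Theorem 2.3]{Li}):
Strong $(n-1)$-completeness implies strong completeness.

\medskip
\noindent{\bf Theorem \ref{th:main}} (\cite[Theorems 3.1 and 4.1]{Li}):
Let $M$ carry a complete Riemannian metric and let (\ref{sde}) be complete at
one point. Suppose that for each compact $K$ and $t>0$ there is $\delta>0$ with
$$\sup_{x\in K}E\Big(\sup_{s\le t}|T_xF_s|^{p+\delta}\chi_{s<\xi(x)}\Big)<\infty .$$
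Then (\ref{sde}) is strongly $p$-complete. For $p=1$ one may take $\delta=0$,
and a bound at exit times is enough.

\bigskip
The proof of Theorem \ref{th:main} is Section 3. It shows that a bound at exit
times is enough for every $p$ (Theorem \ref{th:stopped}). In Section 4 this
gives Li's conditions on the coefficients without any maximal inequality. The
only result on flows that we quote is the existence of the local flow, which is
also the starting point of \cite{Li}.

The ingredients are not new. Stopping at exit times and applying Fatou's lemma
is Li's own scheme for curves. Lemma \ref{le:diam} is Morrey's inequality, with
the usual averaging proof (cf.\ \cite[Theorem 9.12]{Br}), which we give in full.
Sobolev embeddings are a classical tool for flows \cite[Section V.2]{IW}. Li
mentions them and sets them aside, because a direct application needs a moment
of order greater than $n$. Our contribution is to apply the inequality on the
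parameter cube, to the stopped flow, so that the argument for curves becomes the
whole proof. That the boundary of a set controls its interior is the idea behind
\cite[Theorem 2.3]{Li}, and is familiar for global flows on $R^n$ (see e.g.\
\cite[Section 3]{LiS}); we replace the isotopy by a first hitting time.

\section{Strong $p$-completeness: definition and reduction to the boundary}

For $K\subset M$ put $\xi^K=\inf_{x\in K}\xi(x)$, with
$\inf\emptyset=\infty$. We always use the following version of the solution,
due to Kunita \cite{Ku81} and Elworthy \cite{El82}; see also \cite{CE}.

\begin{theorem}\label{th:local}
The maximal solution $(F,\xi)$ can be chosen with these properties.
\begin{enumerate}
\item[(i)] Almost surely the set $\{(t,x):t<\xi(x)\}$ is open in
$[0,\infty)\times M$, each $F_t$ is a $C^1$ diffeomorphism of
$\{x:t<\xi(x)\}$ onto an open set, and $F_t(x)$ and $T_xF_t$ are jointly
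continuous in $(t,x)$.
\item[(ii)] If $K$ is compact, then almost surely on $\{\xi^K<\infty\}$ the set
$\bigcup_{t<\xi^K}F_t(K)$ is not relatively compact.
\end{enumerate}
\end{theorem}

By a {\it $p$-simplex} we mean the image of the standard $p$-simplex under a map
into $M$ which is smooth on a neighbourhood of it.

\begin{definition}[\cite{Li}]
The SDE is strongly $p$-complete if, for each $p$-simplex $K$, its solution has
a version which is continuous on $[0,\infty)\times K$.
\end{definition}

This says exactly that $\xi^K=\infty$ a.s.\ for each $p$-simplex $K$. Indeed, if
$\xi^K=\infty$ then $F$ is such a version. Conversely, a continuous version
agrees a.s.\ with $F$ at a countable dense set of initial points, and hence on
$[0,\xi^K)\times K$; so $\xi^K=\infty$ by (ii). Since countably many
$n$-simplices cover $M$, strong $n$-completeness is strong completeness.

\medskip
\noindent{\bf\underline{Example}} \cite{El78}.
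On $R^n-\{0\}$, $n\ge2$, the equation $dx_t=dB_t$ has the solution $x+B_t$. It
is complete at every point because points are polar. It is not strongly
complete, since the random point $-B_1$ has lifetime at most $1$.

\medskip
In this example the origin can reach the interior of a moving ball only by
crossing its boundary. The same is true of any point under any local flow.

\begin{proposition}\label{pr:boundary}
If $K$ is compact with topological boundary $\partial K$, then
$\xi^K=\xi^{\partial K}$ a.s.
\end{proposition}

\pf Suppose $\xi^K<\xi^{\partial K}$. Then
$C=K\cup F([0,\xi^K]\times\partial K)$ is compact. By (ii) it suffices to show
that $F_t(K)\subset C$ for all $t<\xi^K$.

Let $y\in F_t(K)$. By compactness there is a least time $s\le t$ with
$y\in F_s(K)$, say $y=F_s(x)$. Suppose that $s>0$ and that $x$ is interior to
$K$. Since $T_xF_s$ is invertible, the implicit function theorem, with time as a
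continuous parameter, gives $y\in F_r(K)$ for all $r$ near $s$. This contradicts
the choice of $s$. So $s=0$ or $x\in\partial K$, and in either case $y\in C$.
\epf

\begin{theorem}\label{th:n-1}
A strongly $(n-1)$-complete SDE on an $n$-dimensional manifold is strongly
complete.
\end{theorem}

\pf Cover $M$ by countably many sets $K$, each an affine $n$-simplex in some
chart. Each $\partial K$ is a finite union of $(n-1)$-simplices, so
$\xi^K=\xi^{\partial K}=\infty$ a.s.
\epf

\section{Strong $p$-completeness from the derivative flow}

From now on $M$ has a complete Riemannian metric, with distance $d$, and
$1\le p\le n$. Call an exponent $q$ {\it admissible} if $q>p$ or $q=p=1$.

Let $I=[0,1]^p$ and let $L_p$ be the family of images of Lipschitz maps
$I\to M$. It contains the images of $C^1$ curves $[0,\ell]\to M$. It also
contains the $p$-simplices, as one sees by composing with the nearest point
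projection of $I$ onto the standard simplex.

Fix relatively compact open sets $U_j$ which cover $M$ and satisfy
$\bar U_j\subset U_{j+1}$. For compact $K$ define the stopping times
$$S_j^K=\inf\{s<\xi^K: F_s(K)\not\subset\bar U_j\}.$$
These are the exit times of \cite[Section 3]{Li}. If $S^K_j$ is finite, then
$S^K_j<\xi^K$ and, by continuity, $F_{S^K_j}(K)$ contains a point outside $U_j$.
By (ii), all the $S^K_j$ are finite a.s.\ on $\{\xi^K<\infty\}$.

\begin{lemma}\label{le:diam}
Let $\sigma\colon I\to M$ have Lipschitz constant $L$ and image $K$, and let
$\Phi$ be a $C^1$ map from a neighbourhood of $K$ to $M$. For admissible $q$
there is a constant $c=c(p,q)$ such that
$$\diam\Phi(K)\le cL\Big(\int_I|T_{\sigma(u)}\Phi|^q\,du\Big)^{1/q}.$$
\end{lemma}

\pf Put $\phi=\Phi\circ\sigma$ and $g(u)=|T_{\sigma(u)}\Phi|$. Measuring the
length of the image of the segment from $a$ to $b$ gives
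$$d(\phi(a),\phi(b))\le L|b-a|\int_0^1g\big(a+r(b-a)\big)\,dr .$$
For $p=q=1$ the right hand side is at most $L\int_Ig$, as required.

For $q>p$ we average over $b\in I$. The map $b\mapsto a+r(b-a)$ sends $I$ into
itself with Jacobian $r^p$, so H\"older's inequality gives
$\int_Ig(a+r(b-a))\,db\le r^{-p/q}\|g\|_q$. Hence for every $a\in I$,
$$\int_Id(\phi(a),\phi(b))\,db\le L\sqrt p\,\|g\|_q\int_0^1r^{-p/q}\,dr
=\frac{q\sqrt p}{q-p}\,L\|g\|_q .$$
By the triangle inequality through $\phi(b)$, the diameter is at most twice
this.
\epf

\begin{theorem}\label{th:stopped}
Let (\ref{sde}) be complete at one point, and let $\K\subset L_p$ be a family
containing all geodesic segments. Suppose that for each $K\in\K$ and $t>0$ there
is an admissible $q$ with
\begin{equation}\label{stopped}
\liminf_{j\to\infty}\ \sup_{x\in K}
E\Big(|T_xF_{S_j^K}|^q\,\chi_{S_j^K<t}\Big)<\infty .
\end{equation}
Then $\xi^K=\infty$ a.s.\ for each $K\in\K$.
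\end{theorem}

\pf Suppose first that $K=\sigma(I)\in\K$ contains a point $\bar x$ at which the
SDE is complete. Fix $t$ and write $S_j=S_j^K$. Let $D_j=\diam F_{S_j}(K)$ on
$\{S_j<t\}$, and $D_j=0$ elsewhere. Lemma \ref{le:diam} with $\Phi=F_{S_j}$, and
Tonelli's theorem, give
\begin{equation}\label{key}
ED_j^q\le(cL)^q\int_IE\big(|T_{\sigma(u)}F_{S_j}|^q\chi_{S_j<t}\big)\,du .
\end{equation}
So $\liminf_jD_j<\infty$ a.s., by (\ref{stopped}) and Fatou's lemma.

Almost surely on $\{\xi^K<t\}$ we have $S_j<t$ for all $j$, and $F_{S_j}(K)$
contains both $F_{S_j}(\bar x)$ and a point $y_j\notin U_j$. Closed balls are
compact, so $d(\bar x,y_j)\to\infty$. On this event, therefore,
$$D_j\ge d(\bar x,y_j)-\max_{s\le t}d(\bar x,F_s(\bar x))\longrightarrow\infty .$$
Thus $P\{\xi^K<t\}=0$ for every $t$, that is, $\xi^K=\infty$ a.s.

Any point of $M$ is joined by a geodesic segment to the given point of
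completeness. By the case just proved, the SDE is complete at every point. So
that case applies to every $K\in\K$.
\epf

\begin{theorem}\label{th:main}
Let $M$ be a complete connected Riemannian manifold, and let (\ref{sde}) be
complete at one point.
\begin{enumerate}
\item[(a)] Suppose that (\ref{stopped}) holds with $q=1$ for every $t>0$ and
every image $K$ of a $C^1$ curve $[0,\ell]\to M$. Then $\xi^K=\infty$ a.s.\ for
each such $K$. The SDE is strongly $1$-complete, and it is strongly complete if
$n\le2$.
\item[(b)] Suppose that for each compact $K$ and $t>0$ there is $\delta>0$ (or
$\delta\ge0$, if $p=1$) with
\begin{equation}\label{sup}
\sup_{x\in K}E\Big(\sup_{s\le t}|T_xF_s|^{p+\delta}\chi_{s<\xi(x)}\Big)<\infty .
\end{equation}
Then $\xi^K=\infty$ a.s.\ for each $K\in L_p$. The SDE is strongly $p$-complete,
and it is strongly complete if $p\ge n-1$.
\end{enumerate}
\end{theorem}

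\pf For (a), apply Theorem \ref{th:stopped} with $p=1$ to the images of $C^1$
curves. For (b), apply it to $\K=L_p$: since $S_j^K<\xi(x)$ on $\{S^K_j<t\}$ for
all $x\in K$, (\ref{sup}) implies (\ref{stopped}) with $q=p+\delta$. The
assertions on strong completeness follow from Theorem \ref{th:n-1}.
\epf

\noindent{\bf Remarks:}

\noindent 1) The proof uses (\ref{stopped}) only through (\ref{key}). So the
supremum over $K$ may be replaced by the integral over $I$ along a Lipschitz
parametrization.

\noindent 2) The metric has to be complete, as Li observed: in the Example,
$|T_xF_t|=1$ for the flat metric.

\section{Smooth flows from conditions on the coefficients}

Let $\nabla$ be the Levi-Civita connection. For $0\ne v\in T_xM$ set, as in
\cite{Li},
\begin{align*}
H_k(x)(v,v)={}&2\langle\nabla A(v),v\rangle
+\sum_i\big\langle\nabla^2X^i(X^i,v)+\nabla X^i(\nabla X^i(v)),v\big\rangle\\
&+\sum_i|\nabla X^i(v)|^2
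+(k-2)\sum_i\frac{\langle\nabla X^i(v),v\rangle^2}{|v|^2}.
\end{align*}
Write $x_s=F_s(x)$ and $v_s=T_xF_s(v)$. It\^o's formula (see \cite{El88}) gives,
for $s<\xi(x)$,
\begin{equation}\label{ito}
d|v_s|^k=k|v_s|^{k-2}\sum_i\langle\nabla X^i(v_s),v_s\rangle\,dB^i_s
+\frac k2|v_s|^{k-2}H_k(x_s)(v_s,v_s)\,ds .
\end{equation}

\begin{theorem}\label{th:coeff}
Let (\ref{sde}) be complete at one point and let $q$ be admissible. Assume one
of the following.
\begin{enumerate}
\item[(A)] $H_q(x)(v,v)\le c|v|^2$ for a constant $c\ge0$.
\item[(B)] There is a Borel function $f\ge0$ such that
$\sum_i|\nabla X^i|^2\le f$, $H_q(x)(v,v)\le6qf(x)|v|^2$, and for each compact
$K$ and $t>0$,
$$\sup_{x\in K}E\exp\Big(6q^2\int_0^{t\wedge\xi(x)}f(x_s)\,ds\Big)<\infty .$$
\end{enumerate}
Then the SDE is strongly $p$-complete. If $p\ge n-1$ it has a global $C^1$ flow.
\end{theorem}

\pf Let $K\in L_p$, $x\in K$, $|v|=1$ and $\tau=S^K_j\wedge t$, so that
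$\tau<\xi(x)$ a.s. In case (A) put $k=q$ and $h=c$. In case (B) put $k=3q$ and
$h=8qf$. In both cases $H_k(v,v)\le h|v|^2$. By (\ref{ito}),
$$Z_s=|v_s|^k\exp\Big(-\frac k2\int_0^sh(x_r)\,dr\Big)$$
is a nonnegative local supermartingale on $[0,\xi(x))$, so $EZ_\tau\le1$. In
case (A) this gives $E|v_\tau|^q\le e^{cqt/2}$. In case (B), H\"older's
inequality gives
$$E|v_\tau|^q=E\Big(Z_\tau^{1/3}e^{4q^2\int_0^\tau f(x_s)ds}\Big)
\le\Big(Ee^{6q^2\int_0^{t\wedge\xi(x)}f(x_s)ds}\Big)^{2/3}.$$
Summing over an orthonormal basis of $T_xM$ yields (\ref{stopped}). Now apply
Theorem \ref{th:stopped}, and for the last assertion Theorems \ref{th:n-1} and
\ref{th:local}.
\epf

Case (A) with $q=1$ is \cite[Theorem 5.3]{Li}. For conditions of this type on
$R^n$ with rougher coefficients see \cite{SS}. Case (B) is the strong
$p$-completeness assertion of \cite[Theorem 5.1]{Li}, from which the growth
criteria for strong completeness in Sections 6--8 of that paper are derived.

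\end{document}
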